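\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\prank}{\textup{Perturbed-Ranking}}
\newcommand{\pbalance}{\textup{Perturbed-Balance}}

\title{Tight and Nearly Tight Bounds on Perturbed Ranking for\\ Vertex-Weighted Matching and AdWords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted versions of Ranking and Balance discount each offline vertex by a perturbation function $f$ and then act greedily. Liang, Tang, Xu, Zhang, and Zhou (2022) proved that, up to scaling, only $f(x)=1-e^{x-1}$ attains the ratio $1-1/e$ for vertex-weighted matching. They also proved that for AdWords with unknown budgets no $f$ takes Ranking above $1-1/e-0.0003\approx0.6318$.

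We strengthen both theorems. For vertex-weighted matching, we give a formula for the exact competitive ratio of every $f$, and the formula is the same for the two algorithms. For fractional AdWords, we prove that Ranking has ratio below $0.57$ for every $f$. This is within $0.004$ of the best possible bound, since an explicit step function has ratio $0.5661\ldots$
\end{abstract}

\section{Introduction}

In online bipartite matching, the optimal ratio $1-1/e$ is attained by Ranking~\cite{KVV} in the integral model and by Balance~\cite{KP} in the fractional model. Both algorithms extend to weighted graphs~\cite{AGKM,MSVV}. An arriving vertex $v$ goes to the available neighbor $u$ that maximizes $f(\cdot)\,w_{uv}$, where $f$ is non-increasing. \prank{} evaluates $f$ at a random rank of $u$, and \pbalance{} evaluates it at the used fraction of $u$'s capacity. Liang et al.~\cite{LTXZZ} studied how the choice of $f$ affects the competitive ratio, and we continue that study.

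\subparagraph*{Vertex-weighted.}
The canonical function $f(x)=1-e^{x-1}$ and its multiples are the only ones with ratio $1-1/e$~\cite{LTXZZ}. The same paper shows that \prank{} never has a larger ratio than \pbalance{}. We determine both ratios for every $f$. Write $F(x)=\int_0^xf(y)\dd y$, and adopt the convention $f(1)=0$.

\begin{tcolorbox}
\begin{restatable}{theorem}{thmvw}\label{thm:vw}
For every perturbation function $f$, the competitive ratios of \prank{} and \pbalance{} for vertex-weighted online bipartite matching both equal
\[
\Gamma(f)=\max_{0\le c\le 1/f(0)}\ \inf_{0\le x\le1}\ \bigl\{x+c\,(f(x)-F(x))\bigr\}.
\]
\end{restatable}
\end{tcolorbox}

For example, $f(x)=1-x$ has ratio exactly $2-\sqrt2$, with $c=1/\sqrt2$. The guarantee is the primal-dual argument of Devanur, Jain, and Kleinberg~\cite{DJK} applied to $cf$. Our contribution is the matching family of instances.

\subparagraph*{AdWords with Unknown Budgets.}
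\prank{} only needs to be told when a budget runs out, so it applies to AdWords even if the budgets are hidden~\cite{Udw,Vaz}. For small bids, Udwani~\cite{Udw} proved a guarantee of $0.522$. The upper bounds are $0.624$ for exponential functions~\cite{LTXZZ,Udw} and $1-1/e-0.0003$ for arbitrary functions~\cite{LTXZZ}. Simulations in~\cite{Udw} suggest an upper bound of $0.604$ for the canonical function. Our main result locates the best ratio of \prank{} in an interval of length less than $0.004$.

\begin{tcolorbox}
\begin{restatable}{theorem}{thmad}\label{thm:ad}
For every perturbation function, the competitive ratio of \prank{} on fractional AdWords is less than $0.57$. For one explicit function it equals $\Gamma^*=0.5661\ldots$, the root in $(0,1)$ of $\sum_{k\ge0}x^{2^k}=1$.
\end{restatable}
\end{tcolorbox}

As in~\cite{LTXZZ}, our hard instances set one large advertiser against many small ones. There are two new ingredients. First, the small advertisers come in staggered cohorts with geometrically rising bids. This gives a closed-form bound on the large advertiser's revenue for every $f$ and every rank. Second, we nest the construction, so that each small advertiser later plays the role of the large one. The resulting inequalities are combined by an explicit certificate that can be checked by hand.

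\subparagraph*{Remark.}
We do not close the remaining gap: whether some $f$ has ratio above $\Gamma^*$ is left open. The guarantee $\Gamma^*$ is included to show how little room is left. It follows Udwani's analysis~\cite{Udw}, with a different choice of $f$.

\subsection{Related Work}

AdWords was introduced by Mehta et al.~\cite{MSVV}, who obtained $1-1/e$ for small bids and known budgets. For general bids, Panigrahi and Zhang~\cite{PZ} recently showed that $1-1/e$ is unattainable. Golrezaei et al.~\cite{GNR} gave guarantees for Balance with general concave penalty functions in an assortment model.

Unknown budgets first arose in the work of Mehta and Panigrahi~\cite{MP} on stochastic rewards. Vazirani~\cite{Vaz} obtained $1-1/e$ for \prank{} under a no-surpassing assumption. For vertex-weighted matching with arbitrary stochastic rewards, Udwani~\cite{Udw26} recently proved a guarantee of $0.531$ and carried over the upper bound $1-1/e-0.0003$. That paper also discusses chains in which displaced competitors return and win later arrivals. Our cohorts exploit the same effect.

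\section{Preliminaries}

\begin{definition}[Perturbation function]
We consider non-increasing, right-continuous functions $f:[0,1]\to[0,1]$ with $f(0)>0$. The value at $1$ affects neither algorithm, and we set $f(x)=0$ for $x\ge1$.
\end{definition}

An algorithm is $\Gamma$-competitive if its expected revenue is at least $\Gamma$ times the offline optimum on every instance. Its competitive ratio is the largest such $\Gamma$. We write $z^+=\max\{z,0\}$.

\subsection{Vertex-weighted}
Every offline vertex $u$ has unit capacity and a weight $w_u$. \prank{} draws independent uniform ranks $y_u\in[0,1]$ and gives each online vertex to the unmatched neighbor with the largest perturbed weight $f(y_u)w_u$. \pbalance{} pours each online vertex continuously into the unsaturated neighbors with the largest $f(x_u)w_u$, where $x_u$ is the current load. \prank{} breaks ties by a fixed order of the offline vertices. Our upper bounds hold for any tie-breaking.

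\subsection{AdWords}
In fractional AdWords, $u$ has a budget $B_u$ and bids $w_{uv}$ on $v$. Each online vertex $v$ is divided into portions $x_{uv}$ with $\sum_ux_{uv}\le1$, and the revenue of $u$ is $\min\{B_u,\sum_vw_{uv}x_{uv}\}$. \prank{} scans the neighbors of $v$ in decreasing order of the perturbed bid $f(y_u)w_{uv}$. Each neighbor takes as much of the rest of $v$ as its remaining budget allows. Cutting an online vertex into many identical pieces does not change the run, so our instances can be given arbitrarily small bids.

\section{Vertex-Weighted}

Our instances yield one inequality for each finite sequence of loads.

\begin{lemma}\label{lem:chain}
Suppose that \prank{} or \pbalance{} is $\Gamma$-competitive. Let $x_1,\dots,x_n\in[0,1]$ and $p_i>f(x_i)$. Put $W_1=1/p_1$ and $W_{i+1}=W_iF(x_i)/p_{i+1}$. Then
\begin{equation}\label{eq:chain}
\sum_{i=1}^nW_i(\Gamma-x_i)\le\frac1{f(0)}.
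\end{equation}
\end{lemma}

The lemma is proved in Section~\ref{sec:chain}. We first derive the theorem from it.

\thmvw*
\begin{proof}
\emph{Upper bound.} Let $\Gamma$ be the ratio of either algorithm. Let $c$ be the supremum of the left side of \eqref{eq:chain} over all finite sequences, including the empty one. Then $0\le c\le1/f(0)$. Prepending $(x,p)$ to a sequence of value $S$ gives a sequence of value $(\Gamma-x+F(x)S)/p$. Hence $cp\ge\Gamma-x+cF(x)$ whenever $p>f(x)$. Letting $p\downarrow f(x)$ gives $\Gamma\le\Gamma(f)$.

\emph{Lower bound.} We follow~\cite{DJK}. Fix $c\in[0,1/f(0)]$. For each unit matched, credit the online vertex with $c$ times the perturbed weight, and credit the offline vertex with the rest of the revenue. All credits are nonnegative. By weak duality, it suffices to show that the endpoints of each edge $(u,v)$ have expected total credit at least $w_u\inf_x\{x-cF(x)+cf(x)\}$.

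For \pbalance{}, let $x$ be the final load of $u$. Then $u$ has credit $w_u(x-cF(x))$. If $x<1$, all of $v$ was matched at perturbed weights at least $w_uf(x)$. So $v$ has credit at least $cw_uf(x)$, which is also true for $x=1$.

For \prank{}, fix all ranks except $y_u$. Let $p$ be the perturbed weight of $v$'s partner in the run without $u$, with $p=0$ if there is none. Let $x=\min\{y:w_uf(y)\le p\}$. By induction on the arrivals, adding $u$ only enlarges the set of unmatched vertices. Thus $v$ has credit at least $cp\ge cw_uf(x)$ for every $y_u$. If $y_u<x$, then $u$ is matched, since otherwise the two runs would coincide and $v$ would prefer $u$. So $u$ has expected credit at least $w_u(x-cF(x))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chain}}\label{sec:chain}

We iterate a device from~\cite{LTXZZ}: the optimal partner of an online vertex is made just too light to be chosen. Fix $x_0\in(0,1)$, an integer $K$, and a multiple $N$ of $K^{n+1}$. For $0\le i\le n$ put $k_i=\min\{K,\lceil Kx_i\rceil+1\}$. The offline vertices form a tree of \emph{blocks}.
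\begin{itemize}
\item A block of depth $i$ has $N/K^i$ vertices of a common weight. The root has depth $0$ and vertex weight $1/N$.
\item A block $U$ of depth $i$ has $k_i$ \emph{batches}, numbered from $1$. Each consists of $|U|/K$ online vertices adjacent to all of $U$.
\item Suppose that $U$ has depth $i<n$ and vertex weight $w$. Each batch $j$ of $U$ with $f(\frac{j+1}K)>0$ is also adjacent to all of a new child block, of vertex weight $wf(\frac{j+1}K)/p_{i+1}$.
\end{itemize}
The batches of deeper blocks arrive first, and the batches of one block arrive in order.

We claim that every batch is matched entirely to its own block. Consider a block $U$ of depth $i$ and vertex weight $w$. As long as the claim has held so far, we have the following.
\begin{enumerate}
\item[(a)] During batch $j$, some available vertex of $U$ has perturbed weight at least $wf(\frac{j+1}K)$.
\item[(b)] After batch $k_i$, every available vertex of $U$ has perturbed weight at most $wf(x_i)$.
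\end{enumerate}
If $k_i=K$, then (b) is vacuous. Otherwise $k_i/K>x_i$. For \pbalance{}, (a) holds because the average load is below $j/K$. Statement (b) holds because some vertex was chosen at a load above $x_i$, and it was the best vertex of $U$ at that moment.

For \prank{}, the number of blocks does not depend on $N$. So with probability $1-o(1)$ as $N\to\infty$, every block has at least $j|U|/K$ ranks below $\frac{j+1}K$ for each $j\le K$, and has fewer than $k_i|U|/K$ ranks below $x_i$ if $k_i<K$. On this event (a) and (b) follow in the same way.

By (b) and $p_{i+1}>f(x_{i+1})$, the child block of batch $j$ offers strictly less than $wf(\frac{j+1}K)$. Together with (a), this proves the claim by induction.

Let $M_i$ be the total weight at depth $i$. The algorithm earns $\sum_{i=0}^nM_ik_i/K+o(1)$ in expectation. The optimum is at least $\sum_{i=1}^nM_i$, since each child block can be matched to the batch that created it. Moreover,
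\[
M_0=1,\qquad M_{i+1}=\frac{M_i}{p_{i+1}}\cdot\frac1K\sum_{j=1}^{k_i}f\Bigl(\frac{j+1}K\Bigr).
\]
Let $N\to\infty$ and then $K\to\infty$. Then $M_i\to F(x_0)W_i$ for $i\ge1$, so $\Gamma$-competitiveness gives $\sum_{i\ge1}W_i(\Gamma-x_i)\le x_0/F(x_0)$. Finally let $x_0\downarrow0$. \qed

\section{AdWords with Unknown Budgets}

This section proves our main result.

\thmad*

Scaling $f$ by a positive constant does not change the algorithm. We call the scaled value of $f(y_u)$ the \emph{multiplier} of $u$. Let $X$ and $Y$ be independent copies of a multiplier. For $\theta\ge0$ and $r>0$, define
\[
m(\theta)=\E\bigl[Y\,\ind{Y>\theta}\bigr],\qquad H(r)=\E\Bigl[\Bigl(1-\frac rX\Bigr)\ind{X>r}\Bigr].
\]
An expression multiplied by a vanishing indicator is read as zero.

\subsection{A Market with Rising Bids}

Our gadget has one large offline vertex, the \emph{owner}, and many small \emph{helpers}. A helper's bids rise over time, so it starts to spend when its perturbed bid passes the going price. A stronger owner delays the helpers, but they return with higher bids. The parameter $r$ is the price when the owner is weak. The parameter $\theta$ limits how far the bids rise, so that helpers with small multipliers keep their whole budgets.

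\begin{lemma}\label{lem:market}
Let $r>0$ and $\theta\ge0$ with $m(\theta)>0$, and let $0<\eps<1$. There is an instance, called an $(r,\theta)$-market, with the following properties. The owner has budget $1$, which is also the sum of its bids. The total budget of the helpers lies between $r/m(\theta)$ and $(1+\eps)r/m(\theta)$. If $X$ denotes the owner's multiplier, then with probability at least $1-\eps$:
\begin{enumerate}
\item[(i)] the owner's revenue is at most $\displaystyle\eps+\Bigl(1-\frac{r\,m(\theta X/r)}{X\,m(\theta)}\Bigr)\ind{X>r}$;
\item[(ii)] every helper with positive revenue has multiplier at least $(1-\eps)\,\theta\max\{1,X/r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose large integers $K$, $T$ and $n$, in this order, with $T\ge2K^2/\eps$. Put $q=1+1/K$. Pick $\xi\in[1,2]$ such that $\Pr[\xi q^\ell Y=X>0]=0$ for all integers $\ell$. This excludes only countably many values. Let
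\[
I=\{\ell\in\mathbb Z:\ |\ell|\le K^2,\ \theta\xi q^\ell\le r\}.
\]
\begin{itemize}
\item The online vertices are $v_1,\dots,v_T$, in this order. The owner bids $1/T$ on each.
\item For $j=1-K^2,\dots,T+K^2$, cohort $j$ has $n$ helpers, each of budget $r/(m(\theta)nT)$.
\item A helper of cohort $j$ bids $\xi q^{t-j}/T$ on $v_t$ if $t-j\in I$. It has no other edges.
\end{itemize}
The budgets are as claimed. Define the \emph{score} of an edge as $T$ times its perturbed bid, so the owner always has score $X$.

For $P>0$, call a helper \emph{$P$-fresh at $t$} if it is adjacent to $v_t$ with a score in $(P,qP]$. All its earlier scores are then at most $P$. If it has multiplier $b$ and has spent nothing, exhausting it takes a portion
\[
\frac{r}{m(\theta)\,n\,\xi q^{t-j}}\ \ge\ \frac{rb}{m(\theta)\,n\,qP}
\]
of $v_t$. Let $D_t(P)$ be the sum of the right side over the helpers that are $P$-fresh at $t$. As $n\to\infty$, the law of large numbers shows that $D_t(P)$ converges in probability to
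\[
d_K(P)=\frac r{m(\theta)qP}\,\E\bigl[Y\,\ind{\xi q^\ell Y\in(P,qP]\text{ for some }\ell\in I}\bigr].
\]
For each $b>\theta P/r$, the unique $\ell$ with $\xi q^\ell b\in(P,qP]$ belongs to $I$ once $K$ is large. By Fatou's lemma,
\[
\liminf_{K\to\infty}d_K(P)\ \ge\ d(P):=\frac{r\,m(\theta P/r)}{P\,m(\theta)}.
\]
We have $d(P)\ge r/P$ for $P\le r$, and $d(P)<1$ for $P>r$. Put $P_0=(1-\eps)r$, so that $d(P_0)>1$. Since $X$ is independent of the helpers, we can choose the parameters so that the following holds with probability at least $1-\eps$. For all $t$ we have $D_t(P_0)>1$. If $X>0$, then also $D_t(X)\ge d(X)-\eps$ for all $t$, and no helper ever has score $X$. Assume this event.

By induction on $t$, all of $v_t$ is matched at scores above $P_0$. Indeed, the induction hypothesis implies that the $P_0$-fresh helpers have spent nothing, and together they can absorb all of $v_t$. In particular, the owner earns nothing if $X=0$.

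Let $X>0$. The owner's budget cannot run out before the instance ends, so helpers are matched only at scores above $X$. The $X$-fresh helpers at $t$ have therefore spent nothing, and they are scanned before the owner. The owner gets at most $(1-D_t(X))^+\le(1-d(X))^++\eps$ of each $v_t$. This proves (i).

Finally, a helper with multiplier $b$ and positive revenue satisfies $\xi q^\ell b\ge\max\{P_0,X\}$ for some $\ell\in I$. Multiplying by $\theta$ and using $\theta\xi q^\ell\le r$ proves (ii).
\end{proof}

\subsection{General Perturbation Functions}

One market gives our first inequality, and two nested levels of markets give the second.

\begin{lemma}\label{lem:ineq}
Suppose that \prank{} is $\Gamma$-competitive on fractional AdWords, where $0<\Gamma<1$. Scale the multipliers so that $\E X=1-\Gamma$. Then for every $r>0$,
\begin{equation}\label{eq:one}
\Delta(r):=r+H(r)-\Gamma\ \ge\ 0.
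\end{equation}
Moreover, for every $r>0$, all but countably many $\theta>0$, and every $s>0$,
\begin{equation}\label{eq:two}
\frac{m(\theta)}r\Delta(r)+\Delta(s)-\E\Bigl[\Bigl(Y-\frac sY\Bigr)\ind{Y>\theta}\Bigr]
+\E\Bigl[\Bigl(\frac YX-\frac sY\Bigr)\ind{\theta<Y\le\theta X/r}\Bigr]\ \ge\ 0.
\end{equation}
\end{lemma}

\begin{proof}
All quantities below are taken in the limit $\eps\to0$.

\emph{One level.} Take an $(r,0)$-market. Afterwards, give each helper a private online vertex on which it bids its whole budget. The optimum fills all budgets and earns $1+r/(1-\Gamma)$. By Lemma~\ref{lem:market}(i), the algorithm earns at most $H(r)+r/(1-\Gamma)$. This gives \eqref{eq:one}.

\emph{Two levels.} If $m(\theta)=0$, then \eqref{eq:two} reduces to \eqref{eq:one}. Otherwise put $B=m(\theta)/r$ and let the following arrive in order.
\begin{itemize}
\item An $(r,\theta)$-market with all bids and budgets multiplied by $B$. Its helpers have total budget $1$.
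\item For each of these helpers, an $(s,0)$-market that it owns, scaled to its budget. The new helpers are called \emph{leaves}. Their total budget is $s/(1-\Gamma)$.
\item For each leaf, a private online vertex on which it bids its whole budget.
\end{itemize}
The optimum gives every market to its owner and every private vertex to its leaf. It earns $B+1+s/(1-\Gamma)$.

Let $X$ be the multiplier of the first owner, and let $\mathcal W$ be the event $\theta<Y\le\theta X/r$. By Lemma~\ref{lem:market}(i), this owner has expected revenue at most
\[
\E\Bigl[\Bigl(B-\frac{m(\theta X/r)}X\Bigr)\ind{X>r}\Bigr]=B\,H(r)+\E\Bigl[\frac YX\ind{\mathcal W}\Bigr].
\]
Next consider a helper of the first market, with multiplier $Y$. Outside an event of probability $2\eps$, there are two cases. Either $Y\ge(1-\eps)\theta\max\{1,X/r\}$, or the helper enters its own market unspent and earns at most a fraction $\eps+(1-s/Y)\ind{Y>s}$ of its budget. In the first case we bound the fraction by $1\le(1-s/Y)\ind{Y>s}+s/Y$. Exclude the countably many $\theta$ that are atoms of $Y/\max\{1,X/r\}$. Then the expected total revenue of these helpers is at most
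\[
H(s)+\E\Bigl[\frac sY\ind{Y>\theta\max\{1,X/r\}}\Bigr]
=H(s)+\E\Bigl[\frac sY\ind{Y>\theta}\Bigr]-\E\Bigl[\frac sY\ind{\mathcal W}\Bigr].
\]
The leaves earn at most $s/(1-\Gamma)$. The three bounds add up to at least $\Gamma$ times the optimum. Since $B(H(r)-\Gamma)=B\Delta(r)-m(\theta)$, this is \eqref{eq:two}.
\end{proof}

The upper bound in Theorem~\ref{thm:ad} now follows from Lemma~\ref{lem:ineq} and the next lemma, which is proved in Appendix~\ref{app:fact}.

\begin{restatable}{lemma}{lemfact}\label{lem:fact}
For $\Gamma=0.57$, no bounded random variable $X\ge0$ with $\E X=1-\Gamma$ satisfies the conclusions of Lemma~\ref{lem:ineq}.
\end{restatable}

\subsection{A Nearly Optimal Perturbation Function}

Put $\alpha_k=(\Gamma^*)^{2^k}$ for $k\ge0$. Divide $[0,1)$ into consecutive half-open intervals of lengths $\alpha_0,\alpha_1,\dots$, and let $f^*$ equal $\alpha_k$ on the interval of length $\alpha_k$. The next lemma completes the proof of Theorem~\ref{thm:ad}. The comparison of total prices with and without one vertex is due to Udwani~\cite{Udw}.

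\begin{lemma}
\prank{} with $f^*$ has competitive ratio $\Gamma^*$ on fractional AdWords.
\end{lemma}

\begin{proof}
Let $a_u=f^*(y_u)$, let $S_u$ be the revenue of $u$, and let $\lambda_v=\sum_ua_uw_{uv}x_{uv}$ be the price of $v$. Take an optimal allocation $x^*$ that exceeds no budget. The algorithm earns
\begin{equation}\label{eq:split}
\sum_u(1-a_u)S_u+\sum_v\lambda_v\ \ge\ \sum_u\Bigl((1-a_u)S_u+\sum_vx^*_{uv}\lambda_v\Bigr).
\end{equation}
Fix $u$ and all other ranks, and write $a=a_u$. Let $\lambda^0_v$ be the price in the run without $u$.

Adding $u$ never decreases the remaining budget $R_j$ of a vertex $j\ne u$. This follows by induction on the arrivals: the vertices scanned before $j$ can absorb at least as much as before, so no more is left for $j$. The portion of $v$ matched at perturbed bids at least $z>0$ is $\min\{1,\sum_{j:\,a_jw_{jv}\ge z}R_j/w_{jv}\}$, so it does not decrease either. Since $\sum_v\lambda_v=\sum_ja_jS_j$, we obtain
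\[
\lambda_v\ge\lambda_v^0\quad\text{for all }v,\qquad
Z:=\sum_vx^*_{uv}(\lambda_v-\lambda^0_v)\le\sum_v(\lambda_v-\lambda_v^0)\le aS_u.
\]
For $w_{uv}>0$ put $r_v=\lambda_v^0/w_{uv}$. If $S_u=B_u$, then $(1-a)S_u\ge(1-a)\sum_vx^*_{uv}w_{uv}$. Otherwise $\lambda_v\ge aw_{uv}$ for all $v$, and
\[
(1-a)S_u+Z\ \ge\ Z/a\ \ge\ \sum_vx^*_{uv}w_{uv}(1-r_v/a)^+.
\]
In both cases, the term of $u$ in \eqref{eq:split} is at least $\sum_vx^*_{uv}w_{uv}\bigl(r_v+\min\{1-a,(1-r_v/a)^+\}\bigr)$. The minimum equals $\bigl((a-r_v)^+-(a^2-r_v)^+\bigr)/a$. Since $a=\alpha_k$ with probability $\alpha_k$ and $\alpha_k^2=\alpha_{k+1}$, its expectation telescopes to $(\Gamma^*-r_v)^+$. Hence the algorithm is $\Gamma^*$-competitive.

Conversely, suppose that it is $\Gamma$-competitive with $0<\Gamma<1$. Since $\int_0^1f^*=1-\Gamma^*$, the largest multiplier under the scaling of Lemma~\ref{lem:ineq} is $r=\Gamma^*(1-\Gamma)/(1-\Gamma^*)$. Here $H(r)=0$, so \eqref{eq:one} gives $r\ge\Gamma$. That is, $\Gamma\le\Gamma^*$.
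\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:fact}}\label{app:fact}

\lemfact*

Suppose that such an $X$ exists. Define a measure $\sigma$ on $(0,\infty)$ by $\int h\dd\sigma=\E[(h(X)/X)\ind{X>0}]$. Then
\[
\int a^2\dd\sigma(a)=0.43,\qquad H(r)=\int(a-r)^+\dd\sigma(a).
\]
We average \eqref{eq:two} over a family of parameters and bound the terms that are quadratic in $\sigma$. This leaves an inequality in one variable.

\subparagraph*{Step 1: Averaging.}
Put $\gamma=\frac{49}{30}$ and $g=\gamma(1-\frac\gamma2)=\frac{539}{1800}$. Let $\rho(s)=2$ on $(0,0.2]$ and $\rho(s)=\frac83$ on $(0.2,0.3]$. Then $\int\rho(s)\dd s=\frac23$ and $\int s\rho(s)\dd s=\frac8{75}$.

Take $r=\frac12$ and $\theta=\sqrt{s/\gamma}\in(0,\frac37]$ in \eqref{eq:two}, and integrate against $\rho(s)\dd s$. The exceptional values of $\theta$ have measure zero. The random variables in \eqref{eq:two} are uniformly bounded, so Fubini's theorem applies. Using $m(\theta)\le0.43$ and $\Delta(\frac12)\ge0$, we get
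\begin{equation}\label{eq:avg}
0\le0.574\,\Delta(\tfrac12)+\tfrac8{75}-0.38+\int(\Phi-J)\dd\sigma+\iint\kappa(a,b)\dd\sigma(a)\dd\sigma(b).
\end{equation}
Here, with $z=\min\{b,\frac37\}$, $s_1=\gamma b^2/(4a^2)$ and $s_2=\gamma z^2$,
\begin{gather*}
\Phi(b)=\int_0^{0.3}(b-s)^+\rho(s)\dd s,\qquad J(b)=\int_0^{s_2}(b^2-s)\rho(s)\dd s,\\
\kappa(a,b)=\ind{s_1<s_2}\int_{s_1}^{s_2}(b^2-as)\rho(s)\dd s.
\end{gather*}

\subparagraph*{Step 2: Bounding the kernel.}
Put $a_0=b/(2z)$, so that $s_1<s_2$ if and only if $a>a_0$. Assume $a>a_0$. The function $\rho$ is non-decreasing and $b^2-as$ is decreasing in $s$. Chebyshev's integral inequality and the AM--GM inequality give
\[
\kappa(a,b)\le\Bigl(b^2-a\,\frac{s_1+s_2}2\Bigr)\int_{s_1}^{s_2}\rho(s)\dd s
\le b\Bigl(b-\frac{\gamma z}2\Bigr)\rho(s_2)(s_2-s_1),
\]
where we also used $b>\gamma z/2$. Next, $s_2-s_1=\gamma z^2(1-a_0^2/a^2)\le2\gamma z^2(a-a_0)/a_0$. Therefore, for all $a$,
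\[
\kappa(a,b)\le
\begin{cases}
4g\,\rho(\gamma b^2)\,b^4\,(a-\frac12)^+,& b\le\frac37,\\[2pt]
\frac{48}{35}(b-0.35)\,(a-\frac76b)^+,& b\ge\frac37.
\end{cases}
\]
For $b\ge\frac37$, put $t=\frac{35}6(0.6-b)^+\in[0,1]$. Then $\frac76b\ge0.5t+0.7(1-t)$, so convexity gives $(a-\frac76b)^+\le t(a-0.5)^++(a-0.7)^+$. Also $\frac{48}{35}(b-0.35)\le1.4(b-0.35)\le b^2$. Hence
\begin{equation}\label{eq:kernel}
\kappa(a,b)\le\psi(b)(a-0.5)^++b^2(a-0.7)^+,\quad
\psi(b):=\begin{cases}4g\,\rho(\gamma b^2)\,b^4,&b\le\frac37,\\ 8(b-0.35)(0.6-b)^+,&b\ge\frac37.\end{cases}
\end{equation}
The two formulas for $\psi$ agree at $\frac37$.

We claim that $\psi(b)+(b-0.47)^+\le0.6b^2$ for all $b>0$.
\begin{itemize}
\item For $b\le\frac37$, we have $\psi(b)\le\frac{32}3g\cdot\frac9{49}b^2=\frac{44}{75}b^2$.
\item For $\frac37\le b\le0.6$, the quadratic $0.6b^2-\psi(b)=8.6b^2-7.6b+1.68$ has negative discriminant. Subtracting $b-0.47$ from it leaves $8.6(b-0.5)^2$.
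\item For $b\ge0.6$, the quadratic $0.6b^2-b+0.47$ has negative discriminant.
\end{itemize}
By \eqref{eq:one}, $H(0.47)\ge0.1$. Thus $\int\psi\dd\sigma\le0.6\cdot0.43-0.1=0.158$. Since $H(\frac12)=\Delta(\frac12)+0.07$, inequality \eqref{eq:kernel} yields
\begin{equation}\label{eq:bilinear}
\iint\kappa\dd\sigma\dd\sigma\le0.158\,\Delta(\tfrac12)+0.07\int\psi\dd\sigma+0.43\,H(0.7).
\end{equation}

\subparagraph*{Step 3: Reduction to one variable.}
Substitute \eqref{eq:bilinear} into \eqref{eq:avg}, and raise the coefficient of $\Delta(\frac12)$ from $0.732$ to $0.75$. Then add $0.65\,\Delta(0.409)\ge0$ and $0.43-\int a^2\dd\sigma=0$. The result is $0\le C+\int G\dd\sigma$, where
\[
C=\tfrac8{75}-0.38-0.75\cdot0.07-0.65\cdot0.161+0.43<-0.0004
\]
and
\begin{multline*}
G(a)=-a^2+\Phi(a)-J(a)+0.07\,\psi(a)\\
+0.65(a-0.409)^++0.75(a-0.5)^++0.43(a-0.7)^+.
\end{multline*}
We reach a contradiction by showing that $G\le0$ everywhere.

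\subparagraph*{Step 4: The sign of $G$.}
Direct integration gives $\Phi(a)=a^2+\frac13((a-0.2)^+)^2$ for $a\le0.3$, and $\Phi(a)=\frac23a-\frac8{75}$ for $a\ge0.3$. Note that $\gamma a^2=0.2$ at $a=\sqrt6/7$. We have
\[
J(a)-0.07\,\psi(a)=
\begin{cases}
0.4312\,a^4,& a\le\sqrt6/7,\\
1.92\,g\,a^4-\frac2{15}a^2+\frac1{75},&\sqrt6/7<a\le3/7,\\
\frac23a^2-\frac8{75}-0.56(a-0.35)(0.6-a)^+,& a\ge3/7.
\end{cases}
\]

\emph{Case 1: $a\le0.3$.} Here $G(a)=\frac13((a-0.2)^+)^2-0.4312a^4$. The ratio $(a-0.2)/a^2$ increases on this range, so $(a-0.2)^+\le\frac{10}9a^2$. Since $\frac{100}{243}<0.4312$, we get $G(a)\le0$.

\emph{Case 2: $0.3\le a\le\sqrt6/7$.} Write $a=0.3+\delta$. Using $a^4\ge0.0081+0.108\delta$, we get
\[
G(a)=\tfrac1{300}+\tfrac1{15}\delta-\delta^2-0.4312a^4\le-0.00015+0.021\delta-\delta^2<0.
\]

\emph{Case 3: $a\ge3/7$.} Completing the square gives
\begin{multline*}
G(a)=-\tfrac53(a-0.62)^2-\tfrac{11}{60000}+0.75(0.5-a)^+\\
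+0.56(a-0.35)(0.6-a)^++0.43(a-0.7)^+.
\end{multline*}
On $[\frac37,0.5]$ this function is concave, and its right derivative at $\frac37$ is below $-0.05$. So on this interval
\[
G(a)\le G(\tfrac37)<-0.06107-0.00018+0.05358+0.00755<0.
\]
On $[0.5,0.6]$, write $a=0.6-\delta$. Then $G(a)\le-0.0008+0.074\delta-2.2\delta^2<0$. For $a\ge0.6$, use $(a-0.62)^2\ge0.32(a-0.7)^+$ and $\frac53\cdot0.32>0.43$.

\emph{Case 4: $\sqrt6/7<a\le3/7$.} Here
\[
G(a)=\Bigl(-\tfrac{13}{15}a^2+\tfrac23a-0.12\Bigr)-1.92\,g\,a^4+0.65(a-0.409)^+.
\]
The bracket is at most $\frac5{39}-0.12<0.0083$, while $1.92\,g\,a^4\ge1.92\,g\cdot\frac{36}{2401}>0.0086$. This settles $a\le0.409$. On $(0.409,\frac37)$ we have $G'(a)>-0.75+0.66-0.19+0.65>0$, so $G(a)\le G(\frac37)<0$ by Case~3.

Thus $C+\int G\dd\sigma<0$, which contradicts Step~3. \qed

\end{document}
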